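\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Willmore surfaces foliated by circles in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all Willmore surfaces in the sphere $S^n$, for every $n$, that carry a one-parameter family of circles. Apart from the round sphere and the Veronese surface, they form six families given by explicit ordinary differential equations. Each such surface lies in a $10$-dimensional sphere, and the number $10$ cannot be lowered. As applications, we construct infinitely many Willmore Klein bottles in $S^3$ that are not minimal in any space form, and we show that a minimal surface foliated by circles in a space form spans at most five dimensions. The method is to continue the Willmore equation along each circle to complex points. The equation becomes rational, and the cancellation of its poles forces the roots of a certain quartic to stay fixed as the circle moves.
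\end{abstract}

\tableofcontents

\section{Introduction}

A surface in a space form is a \emph{Willmore surface} if it is critical, under compactly supported variations, for the functional $\int|h^\circ|^2dA$, where $h^\circ$ is the traceless second fundamental form. The functional is M\"obius invariant, and minimal surfaces in $\R^n$, $S^n$ and $H^n$ are Willmore.

We call a surface \emph{cyclic} if some open piece of it is swept out by a smooth one-parameter family of circular arcs. Straight lines count as circles. By the work of Catalan, Riemann and Enneper, the cyclic minimal surfaces in $\R^3$ are the plane, the helicoid, the catenoid and Riemann's examples. Skopenkov, Pottmann and Grohs \cite{SPG} solved the corresponding problem in Laguerre geometry, where circles are replaced by cones of revolution. They ended by asking for the M\"obius counterpart, a description of all cyclic Willmore surfaces. We give this description in all dimensions.

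\subsection{Previous work}

For the classical theory in $\R^3$ see \cite{En,MP}. Ruled minimal surfaces in $S^3$ were found by Lawson \cite{La}. Cyclic minimal surfaces in other space forms were studied by Kutev and Milousheva \cite{KM} and by Park \cite{Pa}.

Many classical Willmore surfaces are cyclic. Among them are the surfaces of revolution of Langer and Singer \cite{LS}, Pinkall's Hopf tori \cite{Pi}, the canal surfaces of Musso and Nicolodi \cite{MN}, and Ejiri's torus in $S^5$ \cite{Ej}. Fan, L\"u, Wang and Zhong \cite{FLWZ} studied the surfaces given by geodesics in the space of circles of $S^3$.

The closest earlier work is that of L\"u and Wang \cite{LW}, who related cyclic Willmore surfaces in $S^3$ to the equation of elastic curves. We know that paper through the account in \cite{NW}, and we claim no novelty for the local theory in $S^3$, which is type (II) below. We know of no earlier classification in higher codimension, where the Willmore equation is a system and the answer is quite different.

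\subsection{Contributions}

Let $\R^{2,1}$ carry the form $-x_0^2+x_1^2+x_2^2$. Given a smooth family of nonzero linear maps $w(t)\colon\R^{2,1}\to\R^{n-1}$ with adjoints $w^*$, solve
\begin{equation}\label{frame}
F'=F\begin{pmatrix}0&-w^*\\ w&0\end{pmatrix},\qquad F(t)\in O(\R^{2,1}\oplus\R^{n-1}).
\end{equation}
The null lines $\R F(t)x$, for null $x\in\R^{2,1}$ with $w(t)x\ne0$, form a cyclic surface $\Sigma_w\subset S^n$. We call $w$ its \emph{velocity}. Every cyclic surface has a piece of this form (\S\ref{velocity}). Below, $\C^m$ carries its real inner product.

\begin{theorem}[Classification]\label{main}
Every cyclic Willmore surface in $S^n$ has an open piece that is M\"obius equivalent to a piece of the round $2$-sphere, of the Veronese surface, or of a surface $\Sigma_w$ of one of the following types. Conversely, all these surfaces are Willmore.
\begin{enumerate}
\item[\rm(I)] \emph{Constant type.} The map $w$ does not depend on $t$.
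\item[\rm(II)] \emph{Rotating type.} $w=e^{i\psi(t)}w_0$ with a constant $w_0\colon\R^{2,1}\to\C$, and $k=\psi'$ satisfies
\[k''+\tfrac12k^3+ck=0,\qquad c=\tr w_0^*w_0.\]
\item[\rm(III)] \emph{Canal type.} $wx=\la x,o\ra y(t)$ with a constant $o\in\R^{2,1}$ and a unit vector $y(t)\in\R^3$ such that
\[y'''+\tfrac32(|y'|^2y)'+\la o,o\ra y'=0.\]
\item[\rm(IV)] \emph{Circle-invariant type.} $wx=(x_0u(t),(x_1+ix_2)v(t))\in\R^3\oplus\C^3$, where $|u|^2+|v|^2=1$ and
\begin{gather*}
u'''+(p+2)u'+\mu u=0,\qquad v'''+(p-1)v'+(\mu+3i\la v',iv\ra)v=0,\\
p=\tfrac32(|u'|^2+|v'|^2)-3|u|^2,\qquad \mu=\tfrac32(|u'|^2+|v'|^2-|u|^2)'.
\end{gather*}
\item[\rm(V)] \emph{Generic type.} There are a constant traceless self-adjoint operator $A\neq0$ on $\R^{2,1}$ and functions $g,r,h$ of $t$ such that, with $p=\frac32r+3g$ and $\mu=\frac32(r+g)'$,
\begin{equation}\label{grh}
\begin{aligned}
g'''&=3h'-\tfrac32rg'-3gr'-6gg',\\
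r'''&=12h'-3rr'-12gr',\\
h'''&=3r'h-4ph'-\mu'g'-3\mu g''.
\end{aligned}
\end{equation}
The velocity solves the linear equation
\begin{equation}\label{lin}
w'''+w'(p-3A)+\mu w=0
\end{equation}
with initial data such that $(w^{(j)})^*w^{(k)}=M_{jk}=M_{kj}$ for $0\le j,k\le2$, where
\begin{equation}\label{M}
\begin{aligned}
M_{00}&=A+g,& M_{01}&=\tfrac12g',& M_{02}&=\tfrac12g''-M_{11},\\
M_{11}&=h+rA-4A^2,& M_{12}&=\tfrac12M_{11}',& M_{22}&=\tfrac12M_{11}''+(p-3A)M_{11}+\tfrac12\mu g'.
\end{aligned}
\end{equation}
\item[\rm(VI)] \emph{Exceptional type.} $wx=\bigl(e^{i\psi(t)}(a(x_1+ix_2)+bx_0),\,x_0y(t)\bigr)\in\C\oplus\R^3$, where $a$, $b$ and $\eta=|y|$ are positive constants and, with $k=\psi'$ and $d=a^2+b^2+\eta^2$,
\begin{gather*}
(d-2a^2)k=0,\qquad k''+\tfrac12k^3+a^2k=0,\\
|y'|^2=k^2\eta^2+d^2-4a^2b^2,\qquad y'''+(\tfrac32k^2+3a^2+\tfrac12d)y'+3kk'y=0.
\end{gather*}
\end{enumerate}
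\end{theorem}

Willmore surfaces are real analytic \cite{Mo}, so a connected one is the analytic continuation of any open piece. The admissible initial data for the equations above are determined in \S\ref{classification}. To our knowledge the families (V) and (VI) are new, apart from special members.

\begin{theorem}\label{ten}
Every connected cyclic Willmore surface in $S^n$ lies in a sphere of dimension at most $10$. Some lie in no sphere of smaller dimension.
\end{theorem}

We give two applications. The first answers a question in the survey of Dorfmeister and Wang \cite{DW}, who ask whether $S^3$ contains Willmore Klein bottles that are not minimal in any space form.

\begin{theorem}\label{klein}
There are infinitely many M\"obius inequivalent immersed Willmore Klein bottles in $S^3$, ruled by great circles, no piece of which is M\"obius equivalent to a minimal surface in $\R^3$, $S^3$ or $H^3$.
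\end{theorem}

The second extends the theorem of Riemann and Enneper to all codimensions.

\begin{theorem}\label{minimal}
A connected cyclic minimal surface in $\R^n$, $S^n$ or $H^n$ lies in a totally geodesic subspace of dimension at most $5$. In $\R^n$ and $H^n$ it either lies in such a subspace of dimension $3$ or is of circle-invariant type.
\end{theorem}

\subsection{Organization of the paper}

In \S\ref{model} we write the Willmore equation in terms of the velocity. In \S\ref{roots} we prove the Fixed Roots Theorem, which plays the part that the Pencil Theorem plays in \cite{SPG}. In \S\ref{classification} we prove Theorems \ref{main} and \ref{ten}, and in \S\ref{applications} we prove Theorems \ref{klein} and \ref{minimal}.

\section{Light-cone model of a family of circles}\label{model}

\subsection{M\"obius geometry}

We recall the standard model; see \cite{HJ}. The points of $S^n$ are the null lines of $\R^{n+1,1}$, and M\"obius transformations are induced by linear isometries. A Lorentzian subspace of dimension $m+2$ defines an $m$-sphere. For a vector $o\ne0$, the null vectors $Y$ with $\la Y,o\ra=-1$ form a space form of curvature $-\la o,o\ra$. Its totally geodesic subspaces are cut out by the Lorentzian subspaces containing $o$.

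A surface in $\R^n$ with mean curvature vector $H=\frac12\tr h$ is Willmore if and only if
\begin{equation}\label{weiner}
\Delta H+\sum_{i,j}\la H,h^\circ_{ij}\ra h^\circ_{ij}=0,
\end{equation}
where $\Delta$ is the Laplacian of the normal connection \cite{We}.

We use the \emph{Veronese surface} in the following form. Give the symmetric $3\times3$ matrices the Lorentzian product $\frac12(\tr BB'-\tr B\tr B')$. The matrices $pp^T$ with $p\in\R^3\setminus0$ are null and define the Veronese surface in $S^4$. It is minimal in the space form given by the identity matrix.

\subsection{The velocity of a family of circles}\label{velocity}

A smooth family of circles is a smooth family of Lorentzian $3$-spaces $V(t)$. Choose orthonormal frames of $V(t)$ and $V(t)^\perp$ that are parallel for the induced connections. Together they form a solution $F$ of \eqref{frame}. The velocity is unique up to constant isometries of $\R^{2,1}$ and $\R^{n-1}$, and it determines the family up to a M\"obius transformation. A change of the parameter $t$ multiplies it by a function.

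Let $N\subset\R^{n-1}$ be the span of the images of all the maps $w(t)$. A constant vector is orthogonal to every $V(t)$ exactly when it lies in $F(N^\perp)$, and this subspace is constant by \eqref{frame}. Hence
\begin{equation}\label{span}
\text{the smallest sphere containing }\Sigma_w\text{ has dimension }\dim N+1.
\end{equation}

Parametrize the null directions of $\R^{2,1}$ by $x(s)=\bigl(\frac{1+s^2}2,\frac{1-s^2}2,s\bigr)$. The only nonzero products among $x,x_s,x_{ss}$ are $\la x_s,x_s\ra=1$ and $\la x,x_{ss}\ra=-1$. Therefore every $v\in\R^{2,1}$ expands as
\begin{equation}\label{expand}
v=\la v,x_s\ra x_s-\la v,x_{ss}\ra x-\la v,x\ra x_{ss}.
\end{equation}
Put
\[Y=Fx,\quad W=wx,\quad Q=|W|^2,\quad \rho=\sqrt Q,\quad \ell=\log\rho,\quad U=W/\rho.\]
Thus $W$ is a vector polynomial of degree at most $2$ in $s$, and $Q$ is a nonnegative quartic. Isometries of $\R^{2,1}$ act on $s$ by fractional linear maps, so we may assume that $s=\infty$ is not a root of $Q$.

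We have $Y_s=Fx_s$ and $Y_t=FW$. The induced metric is $ds^2+\rho^2dt^2$, and $\Sigma_w$ is immersed where $Q>0$. The vectors $F\nu$ with $\nu\in\R^{n-1}$, $\nu\perp U$, form a normal bundle, and we identify $F\nu$ with $\nu$. The normal connection $D$ is differentiation followed by projection to $U^\perp$. Let
\[T=\rho^{-1}\partial_t,\qquad X=TU.\]
In the orthonormal frame $\partial_s,T$ the second fundamental form of $Y$ is
\begin{equation}\label{sff}
h_{11}=0,\qquad h_{12}=U_s,\qquad h_{22}=X=2H.
\end{equation}

To pass to the space form of a vector $o$, put $\lambda=-\la Y,o\ra$ and define the normal field $o^\perp$ by $\la o^\perp,\nu\ra=\la o,F\nu\ra$. The map $\nu\mapsto F\nu+\la o,F\nu\ra Y/\lambda$ identifies our normal bundle, with its metric and connection, with that of the surface $Y/\lambda$ in the space form. Pairing with the second derivatives of $Y/\lambda$ gives the second fundamental form $\lambda h_{ij}-\delta_{ij}o^\perp$. So in the space form
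\begin{equation}\label{change}
\text{the mean curvature vector is }\lambda H-o^\perp\text{ and the traceless part is }\lambda h^\circ.
\end{equation}

\subsection{The Willmore equation}

\begin{proposition}\label{equation}
The surface $\Sigma_w$ is Willmore if and only if
\begin{equation}\label{E}
T^3U+\tfrac32T\bigl(|TU|^2U\bigr)+L=0,
\end{equation}
where
\[L=3D_s^2X+9\ell_sD_sX+\Bigl(\frac{\rho_{ss}}\rho+4\ell_s^2+3|U_s|^2\Bigr)X+\frac{4\ell_{st}}\rho U_s.\]
The first two terms of \eqref{E} add up to $D_T^2X+\frac12|X|^2X$.
\end{proposition}

\begin{proof}
The last assertion follows from $|U|=1$. The null vector $\hat Y=Fx_{ss}$ is orthogonal to $dY$ and to the normal bundle, and $\la Y,\hat Y\ra=-1$. We have $\hat Y_s=0$ and $\hat Y_t=PY_t+\rho F\sigma$, where
\[P=\frac{\la W,W_{ss}\ra}Q=\frac{\rho_{ss}}\rho-|U_s|^2,\qquad \sigma=D_sU_s+2\ell_sU_s.\]
Fix a point of the surface and let $o$ be the value of $\hat Y$ there. The corresponding space form is Euclidean. At the chosen point $\lambda=1$, $d\lambda=0$, $o^\perp=0$, and
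\[\Delta\lambda=-\la\Delta Y,\hat Y\ra=\la\nabla Y,\nabla\hat Y\ra=P.\]
For a normal field $\nu$ with $D\nu=0$ at that point,
\[\la\Delta o^\perp,\nu\ra=\la\hat Y,\Delta(F\nu)\ra=-\operatorname{div}\la\nabla\hat Y,F\nu\ra-\la\nabla\hat Y,\nabla(F\nu)\ra=\la-D_T\sigma+PX,\nu\ra.\]
By \eqref{sff} and \eqref{change}, twice the left side of \eqref{weiner} is therefore
\[D_T^2X+\tfrac12|X|^2X+D_s^2X+\ell_sD_sX+2\la X,U_s\ra U_s-PX+2D_T\sigma.\]
The curvature of the unit sphere gives $D_tD_sU_s=D_s^2U_t+|U_s|^2U_t-\la U_t,U_s\ra U_s$. Since $U_t=\rho X$, we get
\[D_T\sigma=D_s^2X+4\ell_sD_sX+\Bigl(\frac{\rho_{ss}}\rho+2\ell_s^2+|U_s|^2\Bigr)X-\la X,U_s\ra U_s+\frac{2\ell_{st}}\rho U_s.\]
Substitution gives \eqref{E}.
\end{proof}

The left side of \eqref{E} is rational in $s$. If it vanishes along an arc of a circle, it vanishes for all complex $s$. For complex $s$ we extend all inner products bilinearly and write $|v|^2=\la v,v\ra$.

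\medskip
\noindent\emph{Plan of the proof of Theorem \ref{main}.}
The poles of \eqref{E} lie at the roots of $Q$. A root that moves with $t$ produces a pole that cannot cancel, except on two surfaces. Once the roots are fixed, the remaining poles are weaker, and each can cancel in one of two ways. These alternatives, together with the multiplicities of the roots, give the six types. Throughout, we shrink the interval of the parameter $t$ whenever convenient.

\section{Quartics of cyclic Willmore surfaces}\label{roots}

\subsection{Statement of the Fixed Roots Theorem}

\begin{theorem}[Fixed Roots Theorem]\label{fixed}
Let $\Sigma_w$ be a Willmore surface. On some subinterval, either $\Sigma_w$ lies in a round $2$-sphere or in a M\"obius image of the Veronese surface, or $Q$ becomes independent of $t$ after a change of the parameter $t$.
\end{theorem}

After shrinking the interval, the rank of $w$ and the multiplicities of the roots of $Q$ are constant, and the roots are smooth in $t$. We may also assume that each root $\alpha$ is either constant or \emph{moving}, meaning that $\alpha'$ never vanishes, and that $W(\alpha(t),t)$ vanishes either identically or nowhere.

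Let $\alpha$ be a moving root of multiplicity $m$, and put $\xi=s-\alpha(t)$. We write $O(\xi^j)$ for $\xi^j$ times a function that is holomorphic in $\xi$ near $0$ and smooth in $t$. Both $\partial_s$ and $\partial_t$ lower the exponent $j$ by at most one. We have $\rho=\rho_0\xi^{m/2}(1+O(\xi))$ with $\rho_0\neq0$. Put $b=-\alpha'/\rho_0\ne0$ and $\beta=1+m/2$. For any function $f(t)$,
\begin{equation}\label{T}
T(f\xi^j)=jbf\xi^{j-\beta}+O(\xi^{j-\beta+1}).
\end{equation}

\subsection{Three kinds of moving roots}

\begin{lemma}[Null roots]\label{null}
A root $\alpha$ with $W(\alpha)\ne0$ cannot move.
\end{lemma}

\begin{proof}
Such a root is not real, so $m\le2$. Suppose that it moves. We have $U=O(\xi^{-m/2})$ and $X=O(\xi^{-m-1})$. For $\iota,\jmath\in\{s,t\}$,
\begin{equation}\label{products}
\la U_\iota,U_\jmath\ra=\la W_\iota,W_\jmath\ra/Q-\ell_\iota\ell_\jmath=O(\xi^{-2}).
\end{equation}
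Hence $D_sX=X_s+\la X,U_s\ra U=O(\xi^{-m-2})$. Next,
\[\la D_sX,U_s\ra=\rho^{-1}\bigl(\tfrac12\partial_t|U_s|^2-\ell_s\la U_t,U_s\ra\bigr)=O(\xi^{-3-m/2}),\]
so $D_s^2X=O(\xi^{-m-3})$. It follows that $L=O(\xi^{-m-3})$.

Write $|TU|^2=\gamma b^2\xi^{-2\beta}+O(\xi^{1-2\beta})$. By \eqref{products},
\[\gamma=-\tfrac14\quad\text{if }m=1,\qquad\qquad \gamma=\frac{|W_t(\alpha)|^2}{(\rho_0\alpha')^2}-1\quad\text{if }m=2.\]
Here $W_t$ is the derivative at fixed $s$. By \eqref{T} with $j=-m/2$, the coefficient of $\xi^{-2m-3}$ in \eqref{E} is
\[b^3(j-2\beta)\bigl(j(j-\beta)+\tfrac32\gamma\bigr)W(\alpha)/\rho_0.\]
It must vanish, so $\gamma=-m(m+1)/3$. This is impossible for $m=1$.

For $m=2$ we get $\gamma=-2$. Put $\varphi=1/\rho$, so that $U=\varphi W$ and $TW=\varphi W_t$. Taking the exterior product of \eqref{E} with $W$ gives
\[\bigl(4\varphi T^2\varphi+3(T\varphi)^2+\tfrac32|TU|^2\varphi^2\bigr)W\wedge W_t=O(\xi^{-5}).\]
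By \eqref{T}, the leading term of the bracket is $(12+3-3)b^2\rho_0^{-2}\xi^{-6}$. So $W_t(\alpha)$ is proportional to the null vector $W(\alpha)$. Then $\gamma=-1$, a contradiction.
\end{proof}

\begin{lemma}[Zeros of the velocity]\label{zero}
If $\alpha$ is a moving root with $W(\alpha)=0$, then $U$ is holomorphic at $\alpha$ and $U_t(\alpha)=0$.
\end{lemma}

\begin{proof}
Let $W$ vanish at $\alpha$ to order $d$. Then $m=2d$. This is clear for real $\alpha$, and otherwise $W$ is a real quadratic polynomial times a real vector. So $U$ is holomorphic at $\alpha$. By \eqref{T},
\[D_T^2X=d(2d+1)b^2\rho_0^{-1}U_t(\alpha)\xi^{-3d-2}+O(\xi^{-3d-1}).\]
The other terms of \eqref{E} are $\frac12|X|^2X=O(\xi^{-3d})$ and $L=O(\xi^{-d-2})$. Hence $U_t(\alpha)=0$.
\end{proof}

\begin{lemma}[Real roots]\label{veronese}
If $w$ has rank at least $2$ and $Q$ has a moving real root $\alpha$, then $\Sigma_w$ is M\"obius equivalent to a piece of the Veronese surface.
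\end{lemma}

\begin{proof}
Here $W$ is a linear polynomial $l=l_0(t)+l_1(t)s$, vanishing at $\alpha$, times a linear vector polynomial with independent coefficients. The other two roots of $Q$ are not real, and they are constant by Lemma \ref{null}. We may take them to be $\pm i$. After rescaling $l$ we have
\[W=l(f_1+sf_2),\qquad \rho=l\sqrt q,\qquad q=1+s^2,\]
with orthonormal $f_1(t),f_2(t)$. We may assume $l_1\ne0$. Since $\alpha$ moves, $\delta=l_0l_1'-l_1l_0'\neq0$.

By Lemma \ref{zero}, $f_1'+sf_2'=l\,u(t)$ for some vector $u(t)$. The identity $\la U,U_t\ra=0$ gives $u\perp f_1,f_2$. Consequently
\[f_1'=l_0u,\qquad f_2'=l_1u,\qquad u'=z-|u|^2(l_0f_1+l_1f_2),\qquad z\perp f_1,f_2.\]
With $\nu=(f_2-sf_1)/\sqrt q$ we obtain
\[X=\frac uq,\quad U_s=\frac\nu q,\quad \ell_{st}=\frac\delta{l^2},\quad D_TX=\frac{z-|u|^2(l_1-sl_0)q^{-1/2}\nu}{l\,q^{3/2}}.\]
Only $D_T^2X$ and the last term of $L$ have triple poles at $\alpha$. At $s=\alpha$ we have $l_t=-\delta/l_1$ and $l_1-sl_0=l_1q$. So the coefficient of $l^{-3}$ in \eqref{E} is
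\[\frac{\delta z}{l_1q^2}+\frac{\delta(4-|u|^2)\nu}{q^{3/2}}.\]
Thus $z=0$ and $|u|=2$. The functions $l_0,l_1$ now determine $f_1,f_2,u$ up to a constant isometry.

It remains to realize these data on the Veronese surface. Take an orthonormal frame of $\R^3$ with $p_1'=l_0p_3$, $p_2'=l_1p_3$, $p_3'=-l_0p_1-l_1p_2$, and put $Y=(p_1+sp_2)(p_1+sp_2)^T$. Then $V(t)^\perp$ has the orthogonal basis $f_1,f_2,u$, where $f_i=p_ip_3^T+p_3p_i^T$ are unit vectors and $u=4p_3p_3^T-2I$ has length $2$. We have $Y_t=l(f_1+sf_2)$ and, modulo $V(t)$,
\[f_1'=l_0u,\qquad f_2'=l_1u,\qquad u'=-4(l_0f_1+l_1f_2).\]
So this family has the same velocity as $\Sigma_w$.
\end{proof}

\subsection{Proof and a corollary of the Fixed Roots Theorem}

\begin{proof}[Proof of Theorem \ref{fixed}]
If no root moves, then $Q$ is a fixed quartic times a positive function of $t$, and a change of parameter removes this function. Otherwise let $\alpha$ be a moving root. By Lemma \ref{null}, $W(\alpha)=0$. If $w$ has rank $1$, then $U$ is independent of $s$ up to sign. It is constant by Lemma \ref{zero}, and $\Sigma_w$ lies in a $2$-sphere by \eqref{span}. If the rank is at least $2$, then $\alpha$ is real and Lemma \ref{veronese} applies.
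\end{proof}

\begin{corollary}
On a Willmore surface other than the round sphere and the Veronese surface, every smooth family of circles has a subfamily consisting of coordinate lines of an isothermal chart.
\end{corollary}

Indeed, if $\rho$ depends only on $s$, the metric is $\rho^2\bigl((ds/\rho)^2+dt^2\bigr)$.

\section{Classification of cyclic Willmore surfaces}\label{classification}

\subsection{The reduced equation}

In this section $Q$ does not depend on $t$. A self-adjoint operator on $\R^{2,1}$ whose quadratic form vanishes on the null cone is scalar. Therefore
\[G:=w^*w=A+g(t),\qquad w^*w'=\Omega(t)+\tfrac12g'(t),\]
with $A$ constant and traceless, $g$ scalar, and $\Omega$ skew. Put $c=\tr G=3g$ and
\[R=|W_t|^2+4\la Ax,Ax\ra,\qquad S=\la W_t,W_s\ra=\la\Omega x,x_s\ra,\qquad C=2\la\Omega x,Ax\ra.\]
The polynomial $S$ has degree at most $2$ in $s$. By \eqref{expand}, $\Omega x-Sx_s$ is a multiple of $x$. Hence $C\equiv SQ_s$ modulo $Q$, and $S=0$ implies $\Omega=0$. Also by \eqref{expand},
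\begin{equation}\label{Gx}
\begin{gathered}
Gx=\tfrac12Q_sx_s-\la W,W_{ss}\ra x-Qx_{ss},\\
\la Gx,Gx\ra=\tfrac14Q_s^2-2Q\la W,W_{ss}\ra=\la Ax,Ax\ra+2gQ.
\end{gathered}
\end{equation}

\begin{proposition}
The Willmore equation is equivalent to each of the conditions
\begin{gather}
W_{ttt}+\Bigl(\frac{3(|W_t|^2+4\la Gx,Gx\ra)}{2Q}-2c\Bigr)W_t-3w'Gx+3w\Omega x\equiv0\pmod W,\label{redG}\\
W_{ttt}+3gW_t-3w'Ax+3w\Omega x+\tfrac32g'W+\frac3{2Q}\bigl((RW)_t-2CW\bigr)=0.\label{redA}
\end{gather}
\end{proposition}

\begin{proof}
The left side of \eqref{E} is orthogonal to $W$, so it suffices to compute it modulo $W$. We have $X=W_t/Q$, $D_sX\equiv X_s$ and $D_s^2X\equiv X_{ss}+SW_s/Q^2$. Therefore $Q^2$ times the left side of \eqref{E} is congruent to
\[W_{ttt}+\frac{3|W_t|^2}{2Q}W_t+3QW_{tss}-\tfrac32Q_sW_{ts}+\Bigl(\frac{3Q_s^2}{2Q}-\tfrac52Q_{ss}+3|W_s|^2\Bigr)W_t+3SW_s.\]
Put $K=\la W,W_{ss}\ra$. Then $c=|W_s|^2-2K$ and $Q_{ss}=2c+6K$, so $3|W_s|^2-\frac52Q_{ss}=-2c-9K$. By \eqref{Gx},
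\[3QW_{tss}-\tfrac32Q_sW_{ts}=-3w'Gx-3KW_t,\qquad \frac{3Q_s^2}{2Q}-12K=\frac{6\la Gx,Gx\ra}Q.\]
Together with $SW_s\equiv w\Omega x$ this gives \eqref{redG}.

Substituting $G=A+g$ shows that the left sides of \eqref{redG} and \eqref{redA} are congruent modulo $W$. The latter is orthogonal to $W$, because $\la W_t,W\ra=0$, $\la W_{ttt},W\ra=-\frac32R_t$, and $\la w'Ax-w\Omega x,W\ra=\frac12g'Q-C$.
\end{proof}

All other terms of \eqref{redA} are polynomial in $s$. So on a Willmore surface
\begin{equation}\label{divides}
Q\ \text{ divides }\ RW_t+(R_t-2C)W.
\end{equation}
Conditions \eqref{redG} and \eqref{redA} are homogeneous in $x$. We may thus also take $x=(1,\cos\theta,\sin\theta)$, and then $\theta$ replaces $s$ in the definition of $S$ and in the congruences $\Omega x\equiv Sx_s \pmod x$ and $C\equiv SQ_s\pmod Q$.

\subsection{Constant, rotating and canal types}

\begin{proposition}\label{easy}
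A constant velocity gives a Willmore surface. If $w$ takes values in a fixed plane, then $\Sigma_w$ is Willmore exactly when it is of type {\rm(II)}. If $w$ has rank $1$, then $\Sigma_w$ is Willmore exactly when it is of type {\rm(III)}.
\end{proposition}

\begin{proof}
For constant $w$ every term of \eqref{E} vanishes.

If $w$ takes values in $\C$, then $W$ is a complex polynomial whose modulus on the real axis does not depend on $t$. Its roots are among those of $Q$, so $W=e^{i\psi(t)}W_0(s)$. The normal field $iU$ is parallel and $X=(k/\rho)iU$. Equation \eqref{E} becomes
\[k''+\tfrac12k^3+(\rho_s^2-2\rho\rho_{ss}+3\rho^2|U_s|^2)k=0.\]
The bracket equals $|W_s|^2-2\la W,W_{ss}\ra=c$.

In rank $1$ we have $W=q(s)y(t)$ with $q=\la x,o\ra$ and $|y|=1$. Then $X=y'/q$ and
\[L=(q_s^2-2qq_{ss})y'/q^3=\la o,o\ra y'/q^3.\]
This gives the equation in (III). It is a linear third-order equation with scalar coefficients, so $y$ spans at most three dimensions.
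\end{proof}

The equation in (III) is that of a free elastic curve in a three-dimensional space form, with $y$ the unit tangent written in a parallel frame.

\begin{remark}
In type (II) the map $w_0$ has a nonzero kernel vector $o$. Then $F(t)o$ is constant and lies in every $V(t)$. So every cyclic Willmore surface in $S^3$ is ruled by geodesics of some space form. Riemann's minimal examples are ruled in this sense in $H^3$.
\end{remark}

\subsection{Circle-invariant type}

\begin{proposition}\label{circle}
Suppose that $Q$ has a double nonreal root and $w$ has rank at least $2$. If $\Sigma_w$ is Willmore, then it is of type {\rm(IV)} after an isometry of $\R^{2,1}$ and a rescaling of $t$. All surfaces of type {\rm(IV)} are Willmore.
\end{proposition}

\begin{proof}
Normalize so that $Q=x_0^2$. Then $A=\operatorname{diag}(-\frac23,\frac13,\frac13)$. Take $x=(1,\cos\theta,\sin\theta)$ and $z=e^{i\theta}$, and write $W=u+\re(z\zeta)$ with $u(t)$ real and $\zeta(t)\ne0$ complex. From $Q=1$ we get $\la\zeta,\zeta\ra=\la u,\zeta\ra=0$. Also $R=|W_t|^2-\frac43$ and $3g=2-3|u|^2$.

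By \eqref{redA}, the Laurent polynomial $R\,W\wedge W_t$ has degree at most $2$ in $z$. Its coefficients of $z^4$ and $z^3$ give, in turn,
\[\la\zeta',\zeta'\ra\,\zeta\wedge\zeta'=0,\qquad\la u',\zeta'\ra\,\zeta\wedge\zeta'=0.\]
Where $\zeta'$ is proportional to $\zeta$, both inner products vanish anyway, since $\la u',\zeta\ra=-\la u,\zeta'\ra$. So they vanish everywhere, and $R$ is independent of $\theta$.

Let $\mathbf e_0=(1,0,0)$. Since $Ax=\frac13x-\mathbf e_0$, the function $C=2\la x,\Omega\mathbf e_0\ra$ is a pure first harmonic in $\theta$. The term $CW$ is now the only one in \eqref{redA} that can contain $z^2$. Hence $\Omega\mathbf e_0=0$. This means $\la u',\zeta\ra=\la u,\zeta'\ra$, so both products vanish. Moreover $\Omega x=Sx_\theta$, with $S$ independent of $\theta$. Equation \eqref{redA} splits into
\begin{equation}\label{split}
u'''+(p+2)u'+\mu u=0,\qquad\zeta'''+(p-1)\zeta'+(\mu+3iS)\zeta=0,
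\end{equation}
where $p=\frac32|W_t|^2-3|u|^2$ and $\mu=\frac32(|W_t|^2-|u|^2)'$.

Suppose that $y_1,y_2$ solve linear third-order equations with scalar coefficients and no second-derivative term, and that $\la y_1^{(j)},y_2^{(k)}\ra$ vanishes identically for $j,k\le1$. Differentiating and using the equations shows that it vanishes for $(j,k)=(2,0),(0,2)$, then for $(2,1),(1,2)$, and then for $(2,2)$. Apply this to the pairs $(u,\zeta)$ and $(\zeta,\zeta)$. The values of $\zeta$ span an isotropic complex space $Z$ of dimension at most $3$, orthogonal to the span of the values of $u$. On $Z$ the map $\re$ is a similarity, so it makes $\re Z$ a Hermitian space. Writing $v=\re\zeta$ we get $W=(u,e^{i\theta}v)$ and $S=\la v',iv\ra$, which is type (IV).

Conversely, a velocity of type (IV) has $Q=1$, $C=0$ and $R$ independent of $\theta$. So \eqref{redA} reduces to \eqref{split}.
\end{proof}

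The constraint in (IV) restricts only the initial data. Indeed, the equations imply that $\Phi=|u|^2+|v|^2-1$ satisfies $\Phi'''+(p-1)\Phi'+2\mu\Phi=0$.

\begin{example}
Taking $u=0$ and $v=e^{i\psi}$ gives Pinkall's Hopf surfaces, with $k''+\frac12k^3+2k=0$. Taking $u=0$ and $v=(\cos\sqrt2t,\sin\sqrt2t)$ gives Ejiri's torus.
\end{example}

\subsection{Generic type}

\begin{proposition}\label{generic}
Suppose that $\Sigma_w$ is Willmore, $Q$ has a simple root, and $R$ vanishes identically at all simple roots of $Q$. Then $\Sigma_w$ is of type {\rm(V)}. All surfaces of type {\rm(V)} are Willmore.
\end{proposition}

\begin{proof}
Either $Q$ has four simple roots, or it has two simple roots and a real double root. At a real root both $W$ and $W_t$ vanish. Then $S$ vanishes there, and by \eqref{Gx} so does $R$, to second order. In both cases $R=r(t)Q$.

By \eqref{divides}, $C$ vanishes at each simple root, and hence so does $S$. The quadratic $S$ thus has at least three distinct roots, so $S=0$ and $\Omega=0$. Equation \eqref{redA} becomes \eqref{lin}.

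Put $M_{jk}=(w^{(j)})^*w^{(k)}$. We know $M_{00}$ and $M_{01}=M_{10}$. The identity $R=rQ$ says that $M_{11}+4A^2-rA$ is a scalar $h(t)$. Differentiation and \eqref{lin} give
\begin{equation}\label{gram}
M_{jk}'=M_{j+1,k}+M_{j,k+1},\qquad M_{j3}=M_{3j}^*=-M_{j1}(p-3A)-\mu M_{j0}.
\end{equation}
Hence $M_{02}=M_{01}'-M_{11}$, $M_{12}=M_{02}'-M_{03}$ and $M_{22}=M_{12}'-M_{13}$ are polynomials in $A$. In particular they are self-adjoint, and we obtain \eqref{M}.

Given \eqref{M}, the system \eqref{gram} for $j,k\le2$ amounts to the equations for $M_{02}'$ and $M_{22}'$. These read
\begin{gather*}
\tfrac12g'''-\tfrac32M_{11}'+\tfrac12(p-3A)g'+\mu(A+g)=0,\\
\tfrac12M_{11}'''-\tfrac32r'M_{11}+2(p-3A)M_{11}'+\tfrac12\mu'g'+\tfrac32\mu g''=0,
\end{gather*}
where we used $p'-2\mu=-\frac32r'$. Here $M_{11}'=h'+r'A$. The coefficient of $A$ in the first equation and the coefficient of $A^2$ in the second vanish identically. The three remaining coefficients give the three equations \eqref{grh}. They must vanish separately, because $1,A,A^2$ are linearly independent. Indeed, otherwise $\la Ax,Ax\ra$ would be a multiple of $Q$, whereas by \eqref{Gx} it equals $Q_s^2/4\neq0$ at a simple root.

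Conversely, let $g,r,h$ solve \eqref{grh}, and let $w$ solve \eqref{lin} with the stated initial data. Both the operators \eqref{M} and the operators $(w^{(j)})^*w^{(k)}$ solve the linear system \eqref{gram}, so they agree for all $t$. Thus $Q=\la Ax,x\ra$, $\Omega=0$ and $R=rQ$, and \eqref{redA} holds.
\end{proof}

Initial data for $w$ exist exactly when the form $\sum\la M_{jk}v_k,v_j\ra$ on $(\R^{2,1})^3$ is positive semidefinite at the initial time. The rank of this form is then $\dim N$.

\begin{example}[A full surface in $S^{10}$]\label{full}
Take $A=\operatorname{diag}(-3,1,2)$ and the constant solution $g=h=0$, $r=10$. On the three coordinate axes the matrix $(M_{jk})$ equals
\[\begin{pmatrix}-3&0&66\\0&-66&0\\66&0&-1584\end{pmatrix},\qquad
\begin{pmatrix}1&0&-6\\0&6&0\\-6&0&72\end{pmatrix},\qquad
\begin{pmatrix}2&0&-4\\0&4&0\\-4&0&36\end{pmatrix}.\]
The first matrix is negative definite and belongs to the timelike axis. The other two are positive definite. So the form is positive definite and $\dim N=9$. The same holds for all nearby values of $A$ and of the nine initial data of \eqref{grh}.
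\end{example}

\begin{example}[Klein bottles in $S^4$]
Let $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ have modulus $\varkappa\in(0,1)$ and quarter-period $\mathsf K$. Put
\begin{gather*}
Y=(\cosh\phi_0,\ \sinh\phi_0,\ e^{i\phi_1}\cos\theta,\ e^{i\phi_2}\sin\theta)\in\R^{1,1}\oplus\C^2,\\
(\phi_0',\phi_1',\phi_2')=\tfrac12(\varkappa\operatorname{sn}t,\ \varkappa\operatorname{cn}t,\ \operatorname{dn}t).
\end{gather*}
The velocity is the diagonal matrix with entries $\phi_i'$, and $Q=\frac14(\varkappa^2\cos^2\theta+\sin^2\theta)$. If $a_i$ are the diagonal entries of $A$, then $\phi_i'''=(4a_i-8g)\phi_i'$. The equations of the Jacobi functions give $\Omega=0$, $R=4gQ$, and \eqref{lin} with $r=4g$. So the surface is of type (V). It is invariant under $(\theta,t)\mapsto(-\theta,t+4\mathsf K)$ and hence is an immersed Klein bottle. Compare the Willmore Klein bottles in $\R^4$ of \cite{BHM}.
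\end{example}

\subsection{Exceptional type}

\begin{proposition}\label{exceptional}
Suppose that $\Sigma_w$ is Willmore and $R(\alpha)\neq0$ at a simple root $\alpha$ of $Q$. Then, on a subinterval and after an isometry of $\R^{2,1}$, the surface is of type {\rm(I)}, {\rm(II)} or {\rm(VI)}. All surfaces of type {\rm(VI)} are Willmore.
\end{proposition}

\begin{proof}
By \eqref{divides}, $W_t(\alpha)$ is proportional to the nonzero null vector $W(\alpha)$. So the plane $\Pi$ spanned by the real and imaginary parts of $W(\alpha)$ is constant. We may assume $x(\alpha)=(0,1,i)$. After a suitable identification of $\Pi$ with $\C$,
\[wx=\bigl(a_1(t)(x_1+ix_2)+a_2(t)x_0,\ x_0y(t)\bigr)\in\Pi\oplus\Pi^\perp,\qquad a_1\neq0.\]
If $y\equiv0$ we have type (II) by Proposition \ref{easy}. Assume $y\neq0$. Since $Q$ is constant, so are $a_1\bar a_2$ and $d=|a_1|^2+|a_2|^2+|y|^2$. Since $\alpha$ is simple, $a_1\bar a_2\neq0$. After a rotation of the $(x_1,x_2)$-plane we have $a_1=ae^{i\psi}$ and $a_2=be^{i\psi}$, with $a,b>0$ and $ab$ constant.

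Take $x=(1,\cos\theta,\sin\theta)$ and put $z=e^{i\theta}$, $k=\psi'$, $\eta=|y|$. Then
\[W=(e^{i\psi}(az+b),y),\qquad Q=d+2ab\cos\theta,\qquad S=k(a^2+ab\cos\theta)-ab'\sin\theta.\]
The two remaining roots of $Q$ are simple. They satisfy $\cos\theta=-d/(2ab)<-1$ and have opposite nonzero values of $\sin\theta$.

Suppose that $R\neq0$ at these roots too. Then $w'x$ is proportional to $wx$ at all four roots. The map $w$ is injective, so $w'=wB$ for an operator $B$ having four eigenvectors in general position. Thus $B$ is scalar, and $B=0$ because $Q$ is constant. This is type (I).

Otherwise $R$ vanishes identically at these two roots. By \eqref{divides}, so does $S$. This gives $b'=0$ and $(d-2a^2)k=0$. In particular $a,b,\eta$ are constant. With $\Theta=\frac12(Q+d)-a^2$ we compute
\begin{gather*}
Gx=(-\Theta,\ a^2\cos\theta+ab,\ a^2\sin\theta),\qquad c=3a^2-d,\\
|W_t|^2+4\la Gx,Gx\ra=(k^2-Q+8a^2-2d)Q+\bigl(|y'|^2-k^2\eta^2-d^2+4a^2b^2\bigr).
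\end{gather*}
The vanishing of $R$ at the two roots means that the last bracket is zero. Furthermore,
\[w'Gx=\bigl(ike^{i\psi}(a^2(az+b)-b\Theta),\ -\Theta y'\bigr),\qquad w\Omega x\equiv S\,(iae^{i\psi}z,0)\pmod W.\]
Hence, modulo $W$, the left side of \eqref{redG} has the components
\begin{gather*}
e^{i\psi}\Bigl[\Bigl(i\bigl(k''+\tfrac12k^3+(6a^2-\tfrac52d)k\bigr)-3kk'\Bigr)(az+b)+3ib(d-2a^2)k\Bigr]\in\Pi,\\
y'''+(\tfrac32k^2+3a^2+\tfrac12d)y'\in\Pi^\perp.
\end{gather*}
Since $(d-2a^2)k=0$, this vector is a real multiple of $W$ exactly when the two differential equations of (VI) hold. The equation for $y$ confines it to a $3$-space. The same computation proves the converse.
\end{proof}

\begin{remark}
The conditions in (VI) have solutions in exactly the following two cases.

If $k\equiv0$, then $y$ runs along a circle on the sphere $|y|=\eta$, with squared angular velocity $3a^2+d/2$ and squared speed $d^2-4a^2b^2=(d-2a^2)^2+4a^2\eta^2$. Such a circle exists if and only if $b^2+\eta^2/2\le a^2\le b^2+\eta^2$.

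If $a^2=b^2+\eta^2$, then $k$ may be any solution of its equation. Put $E=k^2+4a^2$. The Gram matrix of $y,y',y''$ must be
\[\eta^2\begin{pmatrix}1&0&-E\\0&E&kk'\\-E&kk'&E^2+k'^2+a^2k^2\end{pmatrix}.\]
This matrix is positive semidefinite. The equation for $k$ shows that it solves the linear system for Gram matrices induced by the equation for $y$. So it suffices to prescribe it at one value of $t$.
\end{remark}

\subsection{Proof of the Classification Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fixed} we may assume that $Q$ does not depend on $t$, and we may assume that $w$ has constant rank. Rank $1$ is covered by Proposition \ref{easy}. In higher rank $Q$ has at most one real root, and this root is double. So $Q$ has either a double nonreal root or a simple root. The first case is Proposition \ref{circle}. The second is covered by Propositions \ref{generic} and \ref{exceptional}. The converse is contained in the same propositions, since the sphere and the Veronese surface are minimal in a sphere.
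\end{proof}

\begin{proof}[Proof of Theorem \ref{ten}]
In type (V), equation \eqref{lin} shows that $N$ is spanned by the images of $w,w',w''$ at a single time. So $\dim N\le9$. In the other types this bound is part of the description. Apply \eqref{span} and analyticity. Example \ref{full} attains the bound.
\end{proof}

\section{Applications}\label{applications}

\subsection{Willmore Klein bottles in the three-sphere}

We close up surfaces of type (II) by making their rotation angles rational, as was done for elastic curves in \cite{LS,Pi}. Here two angles must be controlled at once.

\begin{proof}[Proof of Theorem \ref{klein}]
\emph{The surfaces.} For small $\varepsilon\ge0$ put $k=\varepsilon\operatorname{cn}(\omega t,\varkappa)$, where $\omega=2\mathsf K(\varkappa)/\pi$ and $\varepsilon=2\varkappa\omega$. Then $k(t+\pi)=-k(t)$ and $k''+\frac12k^3+ck=0$, with
\[c=\omega^2(1-2\varkappa^2)=1-\tfrac38\varepsilon^2+O(\varepsilon^4),\qquad k=\varepsilon\cos t+O(\varepsilon^3).\]
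For $\beta\in(0,\pi/4)$ put $(\lambda_+,\lambda_-)=\sqrt{2c}\,(\cos\beta,\sin\beta)$. Regard $S^3$ as the unit quaternions, with anticommuting units $i,j$, and define
\[p_\pm'=\tfrac12p_\pm(\lambda_\pm j+ki),\qquad p_\pm(0)=1,\qquad f(\theta,t)=p_+e^{i\theta}p_-^{-1}.\]
The $\theta$-curves are great circles. The vectors $p_+p_-^{-1}$, $p_+ip_-^{-1}$ form a parallel frame of their planes. The vectors $p_+e^{-i\psi}zj\,p_-^{-1}$, with constant $z\in\C$ and $\psi'=k$, are parallel in the orthogonal planes. For the lift $Y=(1,f)$ the velocity is therefore
\[W=e^{i\psi}(a\cos\theta-ib\sin\theta),\qquad a=\tfrac12(\lambda_+-\lambda_-),\quad b=\tfrac12(\lambda_++\lambda_-).\]
Since $0<a<b$ and $a^2+b^2=c$, the map $f$ is a Willmore immersion of type (II).

\emph{Closing up.} Conjugation by $j$ reverses $i$. So $p_\pm(t+\pi)=M_\pm p_\pm(t)j^{-1}$ with $M_\pm=p_\pm(\pi)j$, and
\[f(\theta,t+\pi)=M_+f(-\theta,t)M_-^{-1}.\]
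If $M_+^m=M_-^m=1$ for an odd $m$, then $f(\theta,t+m\pi)=f(-\theta,t)$, and $f$ is an immersion of a Klein bottle.

Drop the index $\pm$, and write $p=Pe^{j\lambda t/2}$ and $\phi=(\lambda+1)\pi/2$. Then $P'=\frac12kPe^{j\lambda t}i$ and $M=P(\pi)e^{j\phi}$. Iterating the equation for $P$ twice gives $\re M=\cos\phi-\frac14\varepsilon^2\re(Je^{j\phi})+O(\varepsilon^3)$, where
\[J=\iint_{0<t_1<t_2<\pi}\cos t_1\cos t_2\,e^{j\lambda(t_1-t_2)}\,dt_1dt_2=\frac{j\pi\lambda}{2(1-\lambda^2)}+\frac{\lambda^2(1+e^{-j\pi\lambda})}{(1-\lambda^2)^2}.\]
The second summand times $e^{j\phi}$ has zero real part. For small $\varepsilon$, locally uniformly in $\beta$, we have $0<\lambda_-<1<\lambda_+<2$, so $\sin\phi\neq0$. Hence $\re M_\pm=\cos\frac\pi2(\tilde\lambda_\pm+1)$ with analytic functions
\[\tilde\lambda_\pm=\lambda_\pm+\frac{\lambda_\pm\varepsilon^2}{4(\lambda_\pm^2-1)}+O(\varepsilon^3).\]
As $\lambda_+^2+\lambda_-^2=2-\frac34\varepsilon^2+O(\varepsilon^4)$, the point $(\tilde\lambda_+,\tilde\lambda_-)$ has squared distance $2+\frac14\varepsilon^2+O(\varepsilon^3)$ from the origin and polar angle $\beta+O(\varepsilon^2)$. The Jacobian of these two functions with respect to $(\varepsilon,\beta)$ is $\frac12\varepsilon+O(\varepsilon^2)$. So $(\varepsilon,\beta)\mapsto(\tilde\lambda_+,\tilde\lambda_-)$ is a local diffeomorphism for small $\varepsilon>0$. The parameters for which both numbers $(\tilde\lambda_\pm+1)/4$ are rational with odd denominators are thus dense in this region. Each such pair of parameters gives a Klein bottle.

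\emph{Non-minimality.} Suppose that a piece is minimal in the space form of a vector $o$. By \eqref{change} and analyticity, $o$ is orthogonal to $\Xi=F(\frac12kx+iW)$ for all $\theta,t$. At a time when $k=0$ we have $k'\neq0$ and
\[\Xi=F(iW),\qquad \Xi_t=F\bigl((\tfrac12k'-w^*iw)x\bigr).\]
As $\theta$ varies, the first vectors span $F(\C)$. The operator $w^*iw$ is skew and annihilates $(1,0,0)$, so it has no nonzero real eigenvalue. Hence the second vectors span $F(\R^{2,1})$. Therefore $o=0$, a contradiction.

\emph{Inequivalence.} By \eqref{sff}, the M\"obius invariant metric $\frac12|h^\circ|^2\la dY,dY\ra$ equals
\[\Bigl(\frac{k^2}4+\frac{a^2b^2}{\rho^2}\Bigr)\Bigl(\frac{d\theta^2}{\rho^2}+dt^2\Bigr),\qquad\rho^2=a^2\cos^2\theta+b^2\sin^2\theta.\]
It is doubly periodic, so the maximum of its Gaussian curvature depends continuously on $(\varepsilon,\beta)$. For $\varepsilon=0$ the curvature is $1-\rho^4/(ab)^2$, and its maximum $1-a^2/b^2$ is a nonconstant function of $\beta$. The parameters of our Klein bottles accumulate at every point $(0,\beta)$. So this invariant takes infinitely many values on them.
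\end{proof}

\subsection{Minimal surfaces foliated by circles}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $\Sigma_w$ be minimal in the space form of $o$. By \eqref{change}, $o$ is orthogonal to every constant vector that is orthogonal to $\Sigma_w$. So the smallest sphere containing $\Sigma_w$ is totally geodesic.

The round sphere needs no comment. The Veronese surface spans four dimensions. For it, the vectors $o$ with $\lambda H=o^\perp$ form a proper $SO(3)$-invariant subspace of the symmetric matrices that contains the identity. This subspace is the timelike line of the identity, so the ambient space is a sphere. By Theorem \ref{fixed} we may now assume that $Q$ is independent of $t$.

Write $o=F(o_1,o_2)$. Then $o_1'=w^*o_2$, $o_2'=-wo_1$, and $\lambda=-\la x,o_1\ra$ is a nonzero quadratic polynomial in $s$. By \eqref{change}, minimality means
\begin{equation}\label{min}
\lambda W_t=2\bigl(Qo_2-\la W,o_2\ra W\bigr).
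\end{equation}
If $o_2\equiv0$, then $w$ is constant and $wo_1=0$, so $\dim N\le2$. Assume $o_2\neq0$. By \eqref{min} and $o_2'=-wo_1$, the span of $o_2$ and the image of $w$ is constant on a subinterval. Hence $\dim N\le4$, which proves the first assertion.

Decompose $W=\nu\,o_2/|o_2|+W^\perp$ with $W^\perp\perp o_2$. If $\lambda$ divides $W^\perp$, then the constant span just found has dimension at most $2$, and we are done. Suppose that it does not. By \eqref{min},
\[\lambda\la W_t,o_2\ra=2|o_2|^2|W^\perp|^2,\qquad \lambda\text{ divides }\nu W^\perp.\]
Then $\lambda$ cannot have two distinct real roots, since $W^\perp$ would vanish at both. If $\lambda$ had a real double root, then $W^\perp$ would vanish there to first order exactly, so $\nu$ would vanish there too. This point would be a real root of $Q$, hence a zero of $W_t$, contradicting the displayed identity.

So $\lambda$ is irreducible over $\R$ and divides $\nu$. Since $\lambda_t=-|o_2|\nu$, the roots of $\lambda$ are constant. We may assume $\lambda=\lambda_0(t)x_0$, that is, $o_1=(\lambda_0,0,0)$.

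Take $x=(1,\cos\theta,\sin\theta)$. Then $\nu$ is independent of $\theta$. Since $x_0$ divides $|W^\perp|^2=Q-\nu^2$, the function $Q$ has no second harmonic. Let $Q_1$ be its first harmonic and let $u=w(1,0,0)$. The first harmonic of $\la W,u\ra$ is $Q_1/2$. The function
\[\partial_t\la W,o_2\ra=2|o_2|^2(Q-\nu^2)/\lambda_0-\lambda_0\la W,u\ra\]
is independent of $\theta$, so $(4|o_2|^2-\lambda_0^2)Q_1=0$. If $Q_1\neq0$, then $\la o,o\ra=-3|o_2|^2<0$ and the ambient space is a sphere. If $Q_1=0$, then $Q$ is a multiple of $x_0^2$. The rank of $w$ is at least $2$, because $x_0$ does not divide $W$. So the surface is of type (IV) by Proposition \ref{circle}.
\end{proof}

The bound $5$ is attained by the well-known catenoids $(e^{i\theta}\cosh t,\ ae^{i\theta}\sinh t,\ bt)\in\C^2\oplus\R$ with $a,b>0$ and $a^2+b^2=1$.

\subsection{Open problems}

Replace $A$ by a number $a$ in \eqref{M}. By \eqref{gram}, $\det(M_{jk})$ is then a polynomial of degree $6$ in $a$ whose coefficients are first integrals of \eqref{grh}.

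\begin{problem}
Integrate the system \eqref{grh} in theta functions.
\end{problem}

\begin{problem}
Is there a closed cyclic Willmore surface that is full in $S^{10}$?
\end{problem}

\begin{problem}
Classify the cyclic surfaces that are critical for the Willmore functional under variations preserving the conformal structure.
\end{problem}

\end{document}
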